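# Deriving ladders of abelian recollements with two-term complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Koenig and Psaroudakis proved that a recollement of abelian categories with a long enough ladder of adjoints induces recollements of derived and singularity categories. We give a short, self-contained proof of their full theorem. We take the cones of units and counits on complexes, before any localisation. This gives formulas for the missing functors and treats the derived, bounded derived and singularity categories at once.

## 1. The theorem and what is new

Write $F\dashv G$ when $F$ is left adjoint to $G$. All functors are additive. As in [GKP], the localisations considered are assumed to exist.

A *recollement* $(\mathcal S',\mathcal S,\mathcal S'')$ of triangulated categories [BBD] consists of adjoint triples of triangle functors $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$, with $i_*:\mathcal S'\to\mathcal S$ and $j^*:\mathcal S\to\mathcal S''$. The functors $i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and the adjunction maps fit into triangles
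$$j_!j^*X\to X\to i_*i^*X\to,\qquad i_*i^!X\to X\to j_*j^*X\to.$$
For abelian categories, the triangles are replaced by the condition $\operatorname{Im}i_*=\operatorname{Ker}j^*$.

Let $(\mathcal A,\mathcal B,\mathcal C)$ be a recollement of abelian categories, with second triple $l^0\dashv e\dashv r^0$. Thus $l^0,r^0$ are fully faithful, and we identify $\mathcal A$ with the kernel of $e:\mathcal B\to\mathcal C$. The recollement has a ladder of *$l$-height $n$* if there are adjoints $l^{n-1}\dashv\dots\dashv l^0$, and of *$r$-height $n$* if there are adjoints $r^0\dashv\dots\dashv r^{n-1}$.

Put $D_{sg}(\mathcal B)=D^b(\mathcal B)/K^b(\operatorname{Proj}\mathcal B)$. Let $D_{\mathcal A}(\mathcal B)\subseteq D(\mathcal B)$ consist of the complexes with cohomology in $\mathcal A$. Kernels below are taken in the triangulated category under discussion.

**Theorem 1** ([GKP, Theorem 4.5], which contains their Theorem A).

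1. With $l$-height three, $l^1$ induces a triangle equivalence $D_{sg}(\mathcal B)/\operatorname{Ker}l^1\simeq D_{sg}(\mathcal C)$. There is also a recollement $(D(\mathcal C),D(\mathcal B),D_{\mathcal A}(\mathcal B))$ with first triple $(l^1,l^0,e)$, and it restricts to the bounded derived categories.
2. With $l$-height three and $r$-height two, there is a recollement $(D_{sg}(\mathcal C),D_{sg}(\mathcal B),\operatorname{Ker}l^1)$ with first triple $(l^1,l^0,e)$.
3. With $l$-height four, there is a recollement $(\operatorname{Ker}l^1,D_{sg}(\mathcal B),D_{sg}(\mathcal C))$ with second triple $(l^2,l^1,l^0)$. With $r$-height two as well, it extends to a ladder of height two. This means four rows of functors, of which the top three and the bottom three form recollements [AKLY].
4. With $r$-height three, $e$ induces a triangle equivalence $D_{sg}(\mathcal B)/\operatorname{Ker}e\simeq D_{sg}(\mathcal C)$.

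### Previous work

The only earlier proof of the full statement that I know is that of [GKP]. It passes first to derived categories and then to singularity categories, and it quotes five results, for which references are given in [GKP, §4]:

- exact adjunctions and full faithfulness pass to derived categories;
- Orlov's lemma on adjunctions between Verdier quotients;
- the Bondal–Kapranov description of a Verdier quotient by a fully faithful adjoint;
- the construction of a recollement from an adjoint triple, by Cline–Parshall–Scott and Miyachi;
- Miyachi's theorem on the derived category of a Serre quotient.

Dalezios and Psaroudakis [DP] later lifted abelian recollements in a different setting, using abelian model structures.

### What is new

The proof below quotes none of these five results. It uses only mapping cones, the long exact Hom sequence and the universal property of a Verdier quotient.

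The saving comes from the order of operations. Cones in a triangulated category are not functorial, so the general theorems must first construct the missing functors and prove that they are triangle functors. Here all units and counits are chain maps, so their cones are functors from the start. This has three consequences.

- One descent step handles $D$, $D^b$ and $D_{sg}$.
- The missing functors are explicit two-term complexes, so restriction to bounded complexes is immediate.
- The quotient by $\operatorname{Im}l^0$ is never formed, and so it need not be identified with $\operatorname{Ker}l^1$ or $D_{\mathcal A}(\mathcal B)$.

The argument also works for arbitrary Verdier quotients of homotopy categories of additive categories (Proposition 3).

The underlying devices are known. Cones of units and counits are the complementary idempotents of, for example, [H]. The equivalence in Proposition 3(c) is a mutation in the sense of [BK]. Transporting an adjunction through its triangle identities is folklore. The contribution is the direct proof obtained by combining these on complexes.

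The introduction of [GKP] also states two companion theorems. They are treated in an appendix, which the proof of Theorem 1 does not use.

## 2. The proof

### Termwise functors

For now, let $\mathcal B,\mathcal C$ be any additive categories. Let $K$ denote the homotopy category, either of all complexes throughout or of bounded complexes throughout. Fix triangulated subcategories $N_{\mathcal B}$ and $N_{\mathcal C}$, and put
$$T(\mathcal B)=K(\mathcal B)/N_{\mathcal B},\qquad T(\mathcal C)=K(\mathcal C)/N_{\mathcal C}.$$
Call a functor between the additive categories *admissible* if, applied termwise, it maps $N$ into $N$. It then induces a triangle functor on $T$, denoted by the same letter. Identities and composites of admissible functors are admissible.

Let $\alpha:F\to G$ be a natural transformation of admissible functors. The chain maps $\alpha_X$ are natural with respect to chain maps, hence also with respect to the inverses adjoined in $T$. So $\alpha$ is natural on $T$. Its components have not changed, so equations between natural transformations persist. In particular:

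> An adjunction of admissible functors remains an adjunction on $T$, and an invertible unit or counit remains invertible. Thus a fully faithful adjoint remains fully faithful.

Next consider the functor on complexes
$$\operatorname{Cone}(\alpha)X=GX\oplus FX[1],\qquad d(y,x)=(dy+\alpha x,\,-dx).$$
It sends a homotopy $h$ to the homotopy $\operatorname{diag}(Gh,-Fh)$. It commutes with the shift of $X$ and with the mapping cone of any chain map $X\to Y$. In both cases the isomorphism is $-1$ on the summand $FX[2]$ and $1$ on the other summands. So it is a triangle functor on $K$. The triangle
$$FX\to GX\to\operatorname{Cone}(\alpha)X\to$$
shows that it maps $N$ into $N$. Hence the functor and this natural triangle descend to $T$.

### Adjunctions

**Lemma 2.** Let $u:\mathcal C\to\mathcal B$ and $v:\mathcal B\to\mathcal C$ be admissible, with $u$ fully faithful.

(a) Suppose $v\dashv u$, and put $P=\operatorname{Cone}(1\to uv)[-1]$. On $T$ we have $vP=0$ and $Pu=0$. The map $P\to1$ makes $P$ right adjoint to the inclusion of $\operatorname{Ker}v$.

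(b) Suppose $u\dashv v$, and put $Q=\operatorname{Cone}(uv\to1)$. On $T$ we have $vQ=0$ and $Qu=0$. The map $1\to Q$ makes $Q$ left adjoint to the inclusion of $\operatorname{Ker}v$.

*Proof.* In both cases the adjunction map between $vu$ and $1$ is invertible. By the triangle identities, the adjunction map between $uv$ and $1$ is invertible after applying $v$, and also at each object $uY$. This gives the vanishing statements.

Let $vZ=0$. In (a), $\operatorname{Hom}(Z,uY)=0$ for all $Y$. The triangle $PX\to X\to uvX\to$ therefore gives $\operatorname{Hom}(Z,PX)\cong\operatorname{Hom}(Z,X)$. In (b), $\operatorname{Hom}(uY,Z)=0$ for all $Y$. The triangle $uvX\to X\to QX\to$ therefore gives $\operatorname{Hom}(QX,Z)\cong\operatorname{Hom}(X,Z)$. ∎

**Proposition 3.** Let $f\dashv l$ be admissible, with $l:\mathcal C\to\mathcal B$ fully faithful. Put $P=\operatorname{Cone}(1\to lf)[-1]$.

(a) The functor $f$ induces a triangle equivalence $T(\mathcal B)/\operatorname{Ker}f\simeq T(\mathcal C)$.

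(b) Suppose $f$ has an admissible left adjoint $g$, and put $R=\operatorname{Cone}(gf\to1)$. Then
$$(R,\mathrm{inc},P),\qquad(g,f,l)$$
form a recollement $(\operatorname{Ker}f,T(\mathcal B),T(\mathcal C))$.

(c) Suppose $l$ has an admissible right adjoint $e$, and put $Q=\operatorname{Cone}(le\to1)$. Then $Q$ restricts to an equivalence $\operatorname{Ker}f\simeq\operatorname{Ker}e$, and
$$(f,l,e),\qquad(\mathrm{inc},P,Q|_{\operatorname{Ker}f})$$
form a recollement $(T(\mathcal C),T(\mathcal B),\operatorname{Ker}f)$. If the third category is replaced by $\operatorname{Ker}e$, the second triple becomes $(P|_{\operatorname{Ker}e},Q,\mathrm{inc})$.

*Proof.* Throughout we use the triangle
$$PX\to X\to lfX\to.\tag{1}$$

(a) We have $fl\cong1$. Since $fP=0$, the unit $1\to lf$ becomes invertible modulo $\operatorname{Ker}f$. So $l$ induces a quasi-inverse.

(b) The composite
$$\operatorname{Hom}(fgX,Y)\cong\operatorname{Hom}(gX,lY)\cong\operatorname{Hom}(X,flY)\cong\operatorname{Hom}(X,Y)$$
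is precomposition with the unit $X\to fgX$. Hence this unit is invertible and $g$ is fully faithful. Lemma 2 gives $R\dashv\mathrm{inc}\dashv P$. The two required triangles are (1) and $gfX\to X\to RX\to$.

(c) We also have the triangle
$$leX\to X\to QX\to.\tag{2}$$
By Lemma 2, $P$ takes values in $\operatorname{Ker}f$, $Q$ takes values in $\operatorname{Ker}e$, and $Pl=Ql=0$. Applying $P$ to (2) and $Q$ to (1) gives natural isomorphisms
$$P\cong PQ,\qquad QP\cong Q.$$
The same triangles give $P\cong1$ on $\operatorname{Ker}f$ and $Q\cong1$ on $\operatorname{Ker}e$. So $P$ and $Q$ restrict to mutually inverse equivalences between these kernels.

For $Z\in\operatorname{Ker}f$ we now have
$$\operatorname{Hom}(PX,Z)\cong\operatorname{Hom}(QPX,QZ)\cong\operatorname{Hom}(QX,QZ)\cong\operatorname{Hom}(X,QZ),$$
the last step by Lemma 2(b). Together with Lemma 2(a), this gives $\mathrm{inc}\dashv P\dashv Q|_{\operatorname{Ker}f}$, and both outer functors are fully faithful. The unit of the second adjunction is $X\to QX\cong QPX$. So (1) and (2) are the required triangles. The last assertion follows by transport along the equivalence. ∎

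### Proof of Theorem 1

For $D$ and $D^b$, let $N$ consist of the acyclic complexes. Then exact functors are admissible.

For $D_{sg}$, let $N\subseteq K^b$ be the triangulated subcategory generated by the acyclic complexes and the projective objects. Then $K^b/N$ and $D_{sg}$ have the same universal property. Exact functors that preserve projectives are admissible.

A functor with adjoints on both sides is exact, and a functor with an exact right adjoint preserves projectives. So in a chain of adjoints:

- all functors but the first and the last are admissible for $D$ and $D^b$;
- all functors but the first and the last two are admissible for $D_{sg}$.

The statements about singularity categories can now be read off. The functors admissible for $D_{sg}$ by this rule are underlined.

| Part | Chain of adjoints | Apply |
|---|---|---|
| 1 | $l^2\dashv\underline{l^1\dashv l^0}\dashv e\dashv r^0$ | Proposition 3(a) |
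| 2 | $l^2\dashv\underline{l^1\dashv l^0\dashv e}\dashv r^0\dashv r^1$ | Proposition 3(c) |
| 3 | $l^3\dashv\underline{l^2\dashv l^1\dashv l^0}\dashv e\dashv r^0$ | Proposition 3(b) |
| 4 | $l^0\dashv\underline{e\dashv r^0}\dashv r^1\dashv r^2$ | Proposition 3(a) |

If $r^1$ exists in part 3, both (b) and (c) apply. The ladder of height two is then
$$R\dashv\mathrm{inc}\dashv P\dashv Q|_{\operatorname{Ker}l^1},\qquad l^2\dashv l^1\dashv l^0\dashv e.$$

Finally, in part 1 the functors $l^1,l^0,e$ are exact. Proposition 3(c) gives recollements for $D$ and for $D^b$, with third term $\operatorname{Ker}e$. They are given by the same formulas, so the first restricts to the second. Since $H^n(eX)=eH^n(X)$, we have $\operatorname{Ker}e=D_{\mathcal A}(\mathcal B)$, and likewise in the bounded case. ∎

**Remark.** Only admissibility was used. So in part 2 the existence of $r^1$ can be replaced by the condition that $e$ sends projectives to objects with finite projective resolutions. In part 3 the existence of $l^3$ can be replaced by exactness of $l^2$.

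## Appendix. The two companion theorems

We prove Theorem C of [GKP] and the valid parts of its Theorem B, and give counterexamples to the remaining parts. The proofs are condensed standard arguments; I claim novelty only for the counterexamples. Statements refer to the arXiv version.

Assume $l$-height three, and write $g\dashv f\dashv l\dashv e\dashv r$ for $l^2\dashv l^1\dashv l^0\dashv e\dashv r^0$.

### Gorenstein properties

Gorenstein projective objects are the cycles of acyclic complexes of projectives that stay acyclic under $\operatorname{Hom}(-,E)$ for every projective $E$. Gorenstein injective objects are defined dually. A category with enough projectives and injectives is *$n$-Gorenstein* if its injectives have projective dimension at most $n$ and its projectives have injective dimension at most $n$.

**Theorem C** (in the precise form [GKP, Theorem 6.4(ii), (iii)]). The functor $f$ preserves Gorenstein projectives, and $e$ preserves Gorenstein injectives. If $\mathcal B$ is $n$-Gorenstein, so is $\mathcal C$. With $l$-height four, $l$ preserves Gorenstein injectives, and $el\cong1$ on them.

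*Proof.* Let $F\dashv G$ be exact. If both preserve projectives, the isomorphism $\operatorname{Hom}(FX,E)\cong\operatorname{Hom}(X,GE)$ shows that $F$ preserves Gorenstein projectives. Dually, if both preserve injectives, $G$ preserves Gorenstein injectives. The first statement applies to $f\dashv l$. The second applies to $l\dashv e$, and to $f\dashv l$ when $g$ is exact.

We have $fl\cong1\cong el$. So if $\mathcal B$ is $n$-Gorenstein, then for injective $I$ and projective $E$ in $\mathcal C$,
$$\operatorname{pd}I=\operatorname{pd}flI\le\operatorname{pd}lI\le n,\qquad \operatorname{id}E=\operatorname{id}elE\le\operatorname{id}lE\le n.\qquad∎$$

### Tilting

Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\mathcal B$ with $lf\mathcal F\subseteq\mathcal F$ and $gf\mathcal T\subseteq\mathcal T$. Its Happel–Reiten–Smalø t-structure [HRS] has aisle and coaisle
$$\{X:H^{>0}X=0,\ H^0X\in\mathcal T\},\qquad\{X:H^{<-1}X=0,\ H^{-1}X\in\mathcal F\}.$$
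Write $\mathcal H_{\mathcal B}$ for its heart and $\tau^{\le0},\tau^{\ge0}$ for its truncations. Theorem B of [GKP] asserts the following.

(i) $(f\mathcal T,f\mathcal F)$ is a torsion pair in $\mathcal C$. Let $\mathcal H_{\mathcal C}$ be its heart.

(ii) The functor $f_{\mathcal H}:\mathcal H_{\mathcal B}\to\mathcal H_{\mathcal C}$ induced by $f$ is the functor $j^*$ of an abelian recollement.

(iii) If $\mathcal H_{\mathcal C}$ has enough projectives, $f_{\mathcal H}:D(\mathcal H_{\mathcal B})\to D(\mathcal H_{\mathcal C})$ is the functor $j^*$ of a triangulated recollement.

The proof of (ii) in [GKP] uses that $\mathcal C$ has enough projectives, although the statement omits this. We assume it too, and show below that it cannot simply be dropped.

*Proof of (i).* We have $\operatorname{Hom}(f\mathcal T,f\mathcal F)=\operatorname{Hom}(\mathcal T,lf\mathcal F)=0$. Applying $f$ to the torsion sequence of $lY$ gives a torsion sequence for $Y$. ∎

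*Proof of (ii) when $\mathcal C$ has enough projectives* (compare [BBD, 1.3.17]). On $D^-$, the functor $f$ is t-exact and has right adjoint $l$. It has a left adjoint $G$, obtained by applying $g$ to projective resolutions, because $g$ preserves projectives. The maps $1\to fG$ and $fl\to1$ are invertible.

By adjunction, $G$ preserves aisles and $l$ preserves coaisles. Hence $\tau^{\ge0}G\dashv f_{\mathcal H}\dashv\tau^{\le0}l$ on the hearts. Since $f$ commutes with truncations, the unit and counit on $\mathcal H_{\mathcal C}$ remain invertible. So both adjoints are fully faithful. On $\mathcal H_{\mathcal B}$, the cokernel of the counit and the kernel of the unit give the two adjoints of the inclusion of $\operatorname{Ker}f_{\mathcal H}$. ∎

If both adjoints of $f_{\mathcal H}$ are exact, Proposition 3(b) gives the conclusion of (iii). In general (iii) is false.

**A family of examples.** Let $k$ be a field, $V$ a vector space, and $\Lambda=k\oplus V$ with $V^2=0$. Let $\mathcal C$ be the category of finite-dimensional $\Lambda$-modules. Let $\mathcal B$ be the abelian category of tuples $(X,Y,a,b)$, where $a:X\to Y$ and $b:Y\to X$ are maps in $\mathcal C$ with $ab=0$, $ba=0$ and $b(VY)=0$. Let $e$ select $X$ and $f$ select $Y$, and put
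$$gY=(Y/VY,Y,0,\mathrm{can}),\qquad lY=(Y,Y,1,0),\qquad rX=(X,\operatorname{soc}X,0,\mathrm{inc}).$$
Then $g\dashv f\dashv l\dashv e\dashv r$: in each adjunction, one component of a morphism is arbitrary and determines the other. The functors $g,l,r$ are fully faithful. So $(\operatorname{Ker}e,\mathcal B,\mathcal C)$ is a recollement of $l$-height three.

*Statement (iii) fails.* Take $\dim V=1$ and the torsion pair $(\mathcal B,0)$. The hearts are $\mathcal B$ and $\mathcal C$, and $\mathcal C$ has enough projectives. The object $I=r\Lambda$ is injective, and $fI=k$.

Let $Z$ be the complex with $k$ in each degree $n\ge0$ and zero differential. Since $\operatorname{Ext}^n_\Lambda(k,k)\ne0$ for all $n\ge0$, the space $\operatorname{Hom}_{D(\mathcal C)}(Z,k)$ is infinite-dimensional. A left adjoint $G$ of $f$ would identify it with
$$\operatorname{Hom}_{D(\mathcal B)}(GZ,I)=\operatorname{Hom}_{\mathcal B}(H^0GZ,I),$$
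which is finite-dimensional. So $f:D(\mathcal B)\to D(\mathcal C)$ has no left adjoint.

*Statement (ii) can fail without enough projectives.* Take $V$ infinite-dimensional. Let $\mathcal T$ consist of the tuples with $b$ surjective, and let $\mathcal F=\operatorname{Ker}f\subseteq\mathcal B$. This is a torsion pair satisfying the hypotheses, with $\mathcal H_{\mathcal C}=\mathcal C$ and $\operatorname{Ker}f_{\mathcal H}=\mathcal F[1]$.

For a finite-dimensional quotient $W$ of $V$, let $E=k\oplus W$ be the corresponding quotient of $\Lambda$, and put $M=\operatorname{Cone}(gW\to gE)$. Then $H^0M=gk$ and $H^{-1}M=(W,0,0,0)$. So $M\in\mathcal H_{\mathcal B}$ and $f_{\mathcal H}M\cong k$.

For $L\in\mathcal F$ we have $\operatorname{Hom}(gW,L)=0$. We also have $\operatorname{Ext}^1(gE,L)=0$: an epimorphism onto $gE$ with kernel $L$ becomes invertible under $f$, so it splits by adjunction. Thus $\operatorname{Hom}(M,\mathcal F[1])=0$.

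Suppose $f_{\mathcal H}$ had a fully faithful left adjoint $G$. The counit $Gk\to M$ would have kernel and cokernel in $\mathcal F[1]$, so its cokernel would vanish. The long exact cohomology sequence would then give a surjection $H^{-1}(Gk)\to(W,0,0,0)$. This is impossible, because $H^{-1}(Gk)$ is finite-dimensional and $\dim W$ can be arbitrarily large.

## References

[AKLY] L. Angeleri Hügel, S. Koenig, Q. Liu, D. Yang, *Ladders and simplicity of derived module categories*, arXiv:1310.3479.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BK] A. Bondal, M. Kapranov, *Representable functors, Serre functors, and mutations*, Math. USSR-Izv. 35 (1990).

[DP] G. Dalezios, C. Psaroudakis, *Lifting recollements of abelian categories and model structures*, arXiv:2203.00496.

[GKP] N. Gao, S. Koenig, C. Psaroudakis, *Ladders of recollements of abelian categories*, arXiv:2001.03474; J. Algebra 579 (2021). Numbering follows the arXiv version.

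[H] M. Hogancamp, *Idempotents in triangulated monoidal categories*, arXiv:1703.01001.

[HRS] D. Happel, I. Reiten, S. O. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. 120 (1996), no. 575.
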